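# Stable subsonic spatiotemporal solitons in the core of an optical vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a three-dimensional spatiotemporal soliton can travel without deformation along the core of an optical vortex at every velocity below the sound velocity of the vortex beam, with Kerr nonlinearities only. The solitons have small power and solve the full coupled equations exactly. They are orbitally stable, for all propagation distances, under perturbations with twofold or higher rotational symmetry. No soliton of this kind exists at a supersonic velocity. We also prove that the dynamics in the core converges to an integrable one-dimensional equation, so that slow collisions are elastic to leading order.

## I. Introduction

A Kerr nonlinearity supports stable bright solitons in one dimension (1D), but in three dimensions (3D) an isolated pulse is unstable against collapse or spreading [1]. A second, self-defocusing beam carrying a vortex can supply the missing confinement, since its dark core acts as a waveguide. Such binary vortex-solitons were studied by Musslimani *et al.* [2] in two dimensions (2D) and by Law *et al.* [3] in Bose–Einstein condensates.

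Adhikari [4,5] found by simulation that an untrapped 3D soliton can be held in the core. It survives a small change of power, can be set in motion, and collides quasi-elastically with another soliton. Simulations over finite distances leave open whether an exact moving soliton exists, at which velocities, and whether it remains stable. Galilean invariance does not help, because a boost also moves the vortex beam. A soliton moving *relative* to that beam can emit sound and excite waves on the core.

In this paper we settle these questions at small power.

1. Exact solitons exist at every subsonic velocity (Theorem 1).
2. They are orbitally stable under all small perturbations having a rotational symmetry (Theorem 2).
3. Their slow dynamics, including collisions, converges to the integrable 1D nonlinear Schrödinger (NLS) equation (Theorem 3).
4. No such solitons exist at supersonic velocities, and the symmetry cannot be dropped from the energy argument (Theorem 4).

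Related moving structures have been computed by Berloff [6] on a one-component vortex and by Ruban [7] in trapped binary beams. The linear waves on the core were studied in Refs. [8,9]. The closest rigorous results known to us concern the stability of the 2D vortex without a soliton [10], and one-component travelling waves on a uniform background, which exist at subsonic [11] but not at supersonic velocities [12]. The main new ingredient here is Lemma 3, which shows that no symmetric wave on the vortex line has a phase velocity below that of sound.

In Sec. II we present the equations and a convenient set of coordinates. The theorems are stated and proved in Sec. III, and Sec. IV gives a summary.

## II. Nonlinear Schrödinger equations

We consider

$$
i\partial_z\phi_1+\tfrac12\nabla^2\phi_1=(|\phi_1|^2+|\phi_2|^2)\phi_1,\qquad
i\partial_z\phi_2+\tfrac12\nabla^2\phi_2=(|\phi_1|^2-\sigma|\phi_2|^2)\phi_2,
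$$

where $\nabla^2=\nabla_\perp^2+\partial_t^2$ and $(r,\theta)$ are polar coordinates in the $x$–$y$ plane. The model of Ref. [4] has $\sigma=1$. By scaling we set the background density to $1$, so that the sound velocity is $1$.

To describe motion with velocity $v$, put

$$\phi_1=e^{-iz}u(x,y,t-vz,z),\qquad \phi_2=e^{i(vt-v^2z/2)}\psi(x,y,t-vz,z).$$

Then

$$
iu_z-ivu_t+\tfrac12\nabla^2u=(|u|^2+|\psi|^2-1)u,\qquad
i\psi_z+\tfrac12\nabla^2\psi=(|u|^2-\sigma|\psi|^2)\psi. \tag{1}
$$

Below, $\int$ is over $\mathbb R^3$ and $\int_\perp$ is over the plane. The $L^q$ norm is $\|\cdot\|_q$, and $\|\cdot\|=\|\cdot\|_2$ for functions.

The vortex of unit charge is $V=f(r)e^{i\theta}$, where

$$
\tfrac12\left(f''+f'/r-f/r^2\right)+(1-f^2)f=0. \tag{2}
$$

It is known [13] that $f'>0$, that $f/r$ is a smooth positive function of $r^2$, and that $(1-f)^{(j)}=O(r^{-2-j})$ at infinity for $j=0,1,2$. Define

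$$
p=\frac{rf'}{f},\qquad \mathcal K=-\frac1{2f^2}\nabla_\perp\cdot f^2\nabla_\perp,\qquad \mathcal M=\mathcal K+2f^2 .
$$

**Lemma 1.** *We have $0<p\le 2/(r^2+2)$ and $\mathcal M(1+p)=2$.*

*Proof.* Let $f_0=r/\sqrt{r^2+2}$, $\varrho=f/f_0$ and $j=rf_0^2\varrho'$. Equation (2) gives

$$
j'=2rf_0^4\varrho\left[\varrho^2-1-\frac3{2r^2+4}\right],\qquad j(0)=0 .
$$

If $j>0$ somewhere, then $j$ and the bracket are both positive at some $r_1$. The bracket increases while $j>0$, so $j$ stays positive. Then $\varrho\ge\varrho(r_1)>1$ for $r>r_1$, which contradicts $\varrho\to1$. Hence $\varrho'\le0$, that is, $p\le rf_0'/f_0=2/(r^2+2)$.

Next, $f\mathcal M\alpha=L(f\alpha)$ with $L=-\frac12\nabla_\perp^2+\frac1{2r^2}+3f^2-1$. Equation (2) gives $Lf=2f^3$. Differentiating the equation for $f(\lambda r)$ at $\lambda=1$ gives $L(rf')=2(1-f^2)f$. The sum is $L[f(1+p)]=2f$. ∎

Since $f^2<1$, the 2D operator $-\frac12\nabla_\perp^2+f^2$ has an isolated, simple lowest eigenvalue $\mu<1$. Let $g(r)>0$ be its normalized eigenfunction, and let $\Gamma(r)$ be the finite-energy solution of $\mathcal M\Gamma=g^2$. Both decay exponentially. The effective nonlinearity in the core will be

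$$
\gamma=\sigma\int_\perp g^4+2\int_\perp f^2g^2\Gamma . \tag{3}
$$

The last term describes the deformation of the vortex by the soliton. It equals $2\int_\perp f^2\Gamma\mathcal M\Gamma>0$. **We assume $\gamma>0$**, which holds for all $\sigma\ge0$ and for weakly negative $\sigma$.

We factor out the vortex as in Ref. [14], writing

$$u=Vw,\qquad w=1+\zeta,\qquad \zeta=a+ib,\qquad \eta=|w|^2-1 .$$

The first of Eqs. (1) becomes

$$
i(w_z-vw_t)+\frac1{2f^2}\nabla\cdot(f^2\nabla w)+\frac{i}{r^2}w_\theta=(f^2\eta+|\psi|^2)w. \tag{4}
$$

The power is $P=\|\psi\|^2$, and the Hamiltonian is

$$
\begin{aligned}
F={}&\int f^2\left[\tfrac12|\nabla\zeta|^2+r^{-2}\operatorname{Im}(\bar\zeta\zeta_\theta)-v\operatorname{Im}(\bar\zeta\zeta_t)+\tfrac12f^2\eta^2\right]\\
&+\int\left[\tfrac12|\nabla\psi|^2+|u|^2|\psi|^2-\tfrac\sigma2|\psi|^4\right].
\end{aligned}\tag{5}
$$

A state is called **symmetric** if $w$ and $\psi$ are invariant under a rotation by $2\pi/n$ about the axis, for some $n\ge2$. It is **axisymmetric** if they do not depend on $\theta$. We compare two vortex beams by

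$$d(u,u')=\|f\nabla(w-w')\|+\big\||u|^2-|u'|^2\big\| .$$

Three elementary inequalities will be used. For test functions, and then by completion,

$$\|f\zeta\|_6+\|r^{-1/4}f\zeta\|_4\le C\|f\nabla\zeta\|, \tag{6}$$

$$\|\zeta\|\le C\left(\|f\zeta_r\|+\|f^2\zeta\|\right), \tag{7}$$

$$\kappa\int_\perp f^2\,\frac{1+2p}{r}\,|\zeta|^2\le\int_\perp f^2\left(|\zeta_r|^2+\kappa^2|\zeta|^2\right)\quad(\kappa\ge0). \tag{8}$$

To prove (6), integrate by parts:

$$\int(4f^3f'+f^4/r)|\zeta|^4=-\int f^4\partial_r|\zeta|^4\le4\|f\zeta\|_6^3\|f\nabla\zeta\| .$$

Then apply the Sobolev inequality $\|G\|_{3/2}\le C\|\nabla G\|_1$ to $G=|f\zeta|^4$. Inequality (7) is Hardy's inequality $\|\zeta\|\le\|r\zeta_r\|$, localized near the axis. Inequality (8) follows by expanding $\int_\perp f^2|\zeta_r+\kappa\zeta|^2\ge0$.

Finite energy does not force $a\in L^2$. We therefore correct $a$ by a quadratic term, adapting a device from the Gross–Pitaevskii scattering theory [15]. Let $\chi(r)$ be a smooth cutoff, equal to $0$ for $r\le2$ and to $1$ for $r\ge3$. Let $S$ be convolution with a radial mollifier supported in the unit ball. Put

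$$a=\alpha-\tfrac12S(\chi b^2),\qquad Z=(\alpha,b).$$

Let $\mathcal H$ be the completion of the real test pairs supported off the axis, in the norm

$$\|Z\|^2=\|f\nabla\alpha\|^2+\|f^2\alpha\|^2+\|f\nabla b\|^2 .$$

**Lemma 2.** *As maps from $\mathcal H$ to $L^2$,*

$$f\nabla a=f\nabla\alpha+O(\|Z\|^2),\qquad f^2\eta=2f^2\alpha+O(\|Z\|^2).$$

*The first line of (5) extends to $\mathcal H$ as $Q_v(Z)+O(\|Z\|^3)$, where*

$$
Q_v(Z)=\int f^2\left[\tfrac12|\nabla\alpha|^2+\tfrac12|\nabla b|^2+\frac{\alpha b_\theta-b\alpha_\theta}{r^2}+2f^2\alpha^2-2v\alpha b_t\right].
$$

*Each remainder $O(\|Z\|^k)$ is a continuous polynomial with terms of degree at least $k$.*

*Proof.* By (6), $\chi b^2\in L^3$ and $\nabla(\chi b^2)=2\chi b\nabla b+b^2\nabla\chi\in L^{3/2}+L^2$, with norms $O(\|Z\|^2)$. We have $(1-S)G=K*\nabla G$, where the kernel $K$ has compact support and an inverse-square singularity, so that $K\in L^1\cap L^{6/5}$. Young's inequality therefore gives

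$$\|\nabla S(\chi b^2)\|+\|S(\chi b^2)\|_4+\|(1-S)(\chi b^2)\|\le C\|Z\|^2 .$$

Also $f\alpha\in L^2\cap L^6\subset L^4$. The first two claims follow from these bounds, from (6), and from

$$f^2\eta=2f^2\alpha+f^2\left[a^2+(1-\chi)b^2+(1-S)(\chi b^2)\right].$$

The angular term in (5), integrated over $\theta$ first, is a bounded quadratic form by Wirtinger's inequality. Finally, $\int f^2\chi b^2b_t=0$ for test functions, so

$$\int f^2\operatorname{Im}(\bar\zeta\zeta_t)=2\int f^2\alpha b_t+\int f^2b_t\,(1-S)(\chi b^2).$$

The last term is a bounded cubic form. ∎

We next describe the initial-value problem. Let $(U,e^{-i\omega z}\Psi)$ be an axisymmetric solution of (1), with $U,\Psi\in W^{1,\infty}$, $\Psi\in H^1$, and $U$ having coordinates in $\mathcal H$. One example is $(V,0)$. Take $\xi=u-U$ and $e^{i\omega z}\psi-\Psi$ as unknowns.

After a factor $e^{ivt}$ removes the drift term, they solve a Hamiltonian Schrödinger system on $\mathbb R^3$. Its nonlinearity is a polynomial of degree at most three, vanishing at zero, with $W^{1,\infty}$ coefficients. Such systems are locally well posed in $H^1$, conserve their Hamiltonian, and can be continued while the $H^1$ norm stays bounded [16]. Symmetry is preserved by uniqueness.

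For symmetric data, $\xi$ has zero mean on circles about the axis, so $\|\xi/r\|\le\|\nabla\xi\|$. With (7), this gives

$$\|\xi\|_{H^1}\asymp\|f\nabla(\xi/V)\|+\|\xi/V\|\asymp\|f\nabla(\xi/V)\|+\|\xi\| .$$

The corresponding increment of $\chi b^2$ lies in $L^{3/2}$, which $S$ maps into $L^2$. Hence $Z\in\mathcal H$ is a locally Lipschitz function of $\xi\in H^1$. The Hamiltonian of the system is $F-\omega P$ up to a constant, by integration by parts and density. Thus $F$ and $P$ are conserved. Moreover, (1) gives

$$\left|\frac{d}{dz}\|\xi\|\right|\le C\,\big\||u|^2-|U|^2+|\psi|^2-|\Psi|^2\big\| .$$

Consequently, **a symmetric solution is global if $\|Z\|+\|\psi\|_{H^1}$ stays bounded.**

## III. Analytical results

Until Theorem 4 we fix $|v|<1$. Constants may depend on $v$ and $\sigma$. We first show that symmetric deformations of the vortex cost energy in the moving frame.

**Lemma 3.** *There is $c>0$ such that $Q_v(Z)\ge c\|Z\|^2$ for all symmetric $Z\in\mathcal H$.*

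*Proof.* The main step is the inequality

$$
2\left|\int f^2\alpha b_t\right|\le Q^\parallel:=\int f^2\left[\tfrac12(\alpha_r^2+\alpha_t^2+b_r^2+b_t^2)+2f^2\alpha^2\right]. \tag{9}
$$

Writing $\alpha=(1+p)\alpha_1$ and using $\mathcal M(1+p)=2$, we obtain

$$\int f^2\left(\tfrac12\alpha_r^2+2f^2\alpha^2\right)\ge\int\frac{2f^2\alpha^2}{1+p}.$$

Take the Fourier transform in $t$, with frequency $\tau$, and put $\lambda=\tau^2/4$. Pointwise,

$$
2|\tau\hat\alpha\hat b|\le\left(\frac2{1+p}+2\lambda\right)|\hat\alpha|^2+\frac{2\lambda(1+p)}{1+\lambda(1+p)}|\hat b|^2 .
$$

By concavity in $p$,

$$\frac{1+p}{1+\lambda(1+p)}\le\frac1{1+\lambda}+\frac p{(1+\lambda)^2}.$$

So (9) follows once we show that

$$
\int_\perp f^2\left[|\hat b_r|^2+\frac{4\lambda^2}{1+\lambda}|\hat b|^2-\frac{4\lambda p}{(1+\lambda)^2}|\hat b|^2\right]\ge0 .
$$

With $\kappa=2\lambda/\sqrt{1+\lambda}$, the second coefficient is $\kappa^2$ and the third is at most $2\kappa p$ in size. By (8), it suffices that $2rp\le1+2p$. By Lemma 1 this follows from $4(r-1)\le r^2+2$, which holds for all $r$. This proves (9).

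Now write $\alpha+ib=\sum_m c_me^{im\theta}$. The angular part of $Q_v$ is

$$Q^\theta=\int \frac{f^2}{r^2}\sum_m\left(\tfrac12m^2+m\right)|c_m|^2 .$$

Symmetry excludes $m=\pm1$, so $Q^\theta\ge0$, and (9) gives $Q_v\ge(1-|v|)Q^\parallel+Q^\theta$.

It remains to control the angular derivatives. We have $\frac12m^2+m\ge m^2/6$ for every allowed $m$ except $m=-2$. For that mode, $c_{-2}=2\alpha_{-2}-\bar c_2$, where $\alpha_{-2}$ is the Fourier coefficient of $\alpha$. Since $f\le Cr$, inequality (7) gives $\int f^2|c_{-2}|^2/r^2\le C(Q^\parallel+Q^\theta)$. ∎

We now separate the core mode from the rest of the field. Write $\psi=gA(t)+h$ with $\int_\perp gh=0$. For $0<\varepsilon\le1$, set

$$
A(t)=\varepsilon B(\varepsilon t),\qquad h=\varepsilon^{3/2}\tilde h,\qquad Z=(-\Gamma|A|^2,0)+\varepsilon^{3/2}\tilde Z .
$$

The new variable $Y=(B,\tilde Z,\tilde h)$ lies in the real Hilbert space

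$$\mathcal Y=H^1(\mathbb R)\times\mathcal H\times\Big\{\tilde h\in H^1(\mathbb R^3):\int_\perp g\tilde h=0\Big\},$$

which does not depend on $\varepsilon$. With $T=\varepsilon t$, define

$$
I(B)=\tfrac12\int_{\mathbb R}\left(|B'|^2-\gamma|B|^4\right)dT,\qquad
q(h)=\int\left[\tfrac12|\nabla h|^2+(f^2-\mu)|h|^2\right].
$$

The spectral gap above $\mu$ gives $q(h)\ge c\|h\|_{H^1}^2$.

In the next lemma, $O(\varepsilon^k)$ denotes a polynomial in $Y$ of bounded degree that is at most $C\varepsilon^k$ on the unit ball. By polarization, such a polynomial and its derivatives obey a bound of the same order on every bounded set.

**Lemma 4.** *We have $P/\varepsilon=\|B\|^2+O(\varepsilon^2)$ and*

$$
\varepsilon^{-3}(F-\mu P)=I(B)+Q_v(\tilde Z)+q(\tilde h)+O(\varepsilon^{2/3}). \tag{10}
$$

*Proof.* The first claim is immediate. For the second, note that $Z=O(\varepsilon^{3/2})$ in $\mathcal H$, $gA=O(\varepsilon^{3/4})$ in $L^4$, and $h=O(\varepsilon^{3/2})$ in $L^4$. Hence, in $L^2$,

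$$
f^2\eta=2f^2\alpha+O(\varepsilon^3),\qquad |\psi|^2=g^2|A|^2+O(\varepsilon^{9/4}), \tag{11}
$$

and both leading terms are $O(\varepsilon^{3/2})$. Lemma 2 then gives

$$
F-\mu P=Q_v(Z)+\tfrac12\|A'\|^2+q(h)+2\int f^2g^2\alpha|A|^2-\frac\sigma2\int g^4|A|^4+O(\varepsilon^{15/4}).
$$

Write $(\alpha_1,b_1)=\varepsilon^{3/2}\tilde Z$ and $N=|A|^2$. Using $\mathcal M\Gamma=g^2$ and the axisymmetry of $\Gamma N$, we find

$$
\begin{aligned}
Q_v(Z)+2\int f^2g^2\alpha N={}&\varepsilon^3Q_v(\tilde Z)-\int f^2g^2\Gamma N^2\\
&+\int f^2\left[\tfrac12\Gamma^2N'^2-\Gamma N'\partial_t\alpha_1-2v\Gamma N'b_1\right].
\end{aligned}
$$

Here $N'=O(\varepsilon^{5/2})$ in $L^2(\mathbb R)$. Also $N'=O(\varepsilon^{13/6})$ in $L^{6/5}(\mathbb R)$, since $\|BB'\|_{6/5}\le\|B\|_3\|B'\|$. By (6), $fb_1=O(\varepsilon^{3/2})$ in $L^6$. The last integral is therefore $O(\varepsilon^{11/3})$, and the quartic terms combine to give (3). ∎

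The limiting dynamics will be the 1D equation

$$
i\partial_sB+\tfrac12\partial_T^2B+\gamma|B|^2B=0,\qquad s=\varepsilon^2z. \tag{12}
$$

It has the soliton $e^{is/2}R(T)$ with $R=\gamma^{-1/2}\operatorname{sech}T$. We use the following facts [17]. The second variation of $I+\frac12\|B\|^2$ at $R$ is given by the operators

$$L_1=-\tfrac12\partial_T^2+\tfrac12-3\operatorname{sech}^2T,\qquad L_2=-\tfrac12\partial_T^2+\tfrac12-\operatorname{sech}^2T,$$

acting on the real and imaginary parts. Their kernels are spanned by $R'$ and $R$, respectively. The form of $L_1$ is $H^1$-coercive on $\{R,R'\}^\perp$, and that of $L_2$ is $H^1$-coercive on $\{R\}^\perp$.

**Theorem 1 (existence).** *For every $|v|<1$ and all sufficiently small $\varepsilon>0$, Eqs. (1) have a smooth axisymmetric solution $(U,e^{-i\omega z}\Psi)$ with $\omega=\mu-\varepsilon^2/2$. With $R_\varepsilon(t)=\varepsilon R(\varepsilon t)$, it satisfies*

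$$
\|\Psi-gR_\varepsilon\|_{H^1}=O(\varepsilon^{7/6}),\qquad d(U,V)=O(\varepsilon^{3/2}),\qquad \sup|U/V-1|=o(1). \tag{13}
$$

*Its power is $P=(2\varepsilon/\gamma)[1+O(\varepsilon^{2/3})]$.*

*Proof.* Let $\mathcal S_\varepsilon=\varepsilon^{-3}(F-\omega P)$. By Lemma 4,

$$\mathcal S_\varepsilon=\mathcal S_0+O(\varepsilon^{2/3}),\qquad \mathcal S_0=I+\tfrac12\|B\|^2+Q_v+q .$$

The point $Y_0=(R,0,0)$ is critical for $\mathcal S_0$.

The functional $\mathcal S_\varepsilon$ is invariant under rotations about the axis, and under $(\theta,t)\to(-\theta,-t)$ combined with complex conjugation of $w$ and $\psi$. These maps are linear isometries of $\mathcal Y$. On their fixed subspace, $\operatorname{Re}B$ is even and $\operatorname{Im}B$ is odd, so $L_1$ and $L_2$ are invertible there. With Lemma 3, it follows that the Hessian $H=D^2\mathcal S_0(Y_0)$ is invertible on this subspace.

The map $Y\mapsto Y-H^{-1}D\mathcal S_\varepsilon(Y)$ is thus a contraction on a ball of radius $C\varepsilon^{2/3}$ about $Y_0$. Let $Y_\varepsilon$ be its fixed point. By invariance, the gradient of $\mathcal S_\varepsilon$ at $Y_\varepsilon$ lies in the fixed subspace, so it vanishes in all of $\mathcal Y$.

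We obtain a weak solution off the axis. The fields are in $H^1_{\rm loc}$ and a line has zero capacity, so the equations hold on $\mathbb R^3$. The first two estimates in (13) and the formula for $P$ follow from $\|Y_\varepsilon-Y_0\|=O(\varepsilon^{2/3})$.

Since $U-V$ and $\Psi$ tend to zero in $L^6$ and the cubic nonlinearity is subcritical, elliptic estimates on unit balls give smoothness. They also show that $U-V$ and $\Psi$ tend to zero uniformly, together with their gradients. As $U-V$ vanishes on the axis, the last estimate follows. ∎

**Theorem 2 (stability).** *For each soliton of Theorem 1 with $\varepsilon$ sufficiently small, there are $\delta_0,C>0$ with the following property. If symmetric initial data satisfy*

$$\delta:=\|u(0)-U\|_{H^1}+\|\psi(0)-\Psi\|_{H^1}\le\delta_0,$$

*then the solution exists for all $z$, and*

$$
\sup_{z\in\mathbb R}\ \inf_{t_0,\vartheta}\Big[d\big(u(\cdot+t_0,z),U\big)+\big\|e^{i\vartheta}\psi(\cdot+t_0,z)-\Psi\big\|_{H^1}\Big]\le C\delta ,
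$$

*where $t_0$ is a shift along the axis.*

*Proof.* We use Weinstein's method [17] with the conserved functional

$$\mathcal L=\mathcal S_\varepsilon+K\varepsilon^{-2}\left(P-\|\Psi\|^2\right)^2 ,$$

for which $Y_\varepsilon$ is a critical point. Let $\mathcal Y^\perp$ be the space of symmetric $Y$ with

$$\operatorname{Re}\int_{\mathbb R}BR'\,dT=\operatorname{Im}\int_{\mathbb R}BR\,dT=0 .$$

By parity, $Y_\varepsilon\in\mathcal Y^\perp$.

At $\varepsilon=0$, the extra term adds a positive multiple of $K(\operatorname{Re}\int BR\,dT)^2$ to the Hessian at $Y_0$. By Lemma 3 and the properties of $L_1$ and $L_2$, this Hessian is coercive on $\mathcal Y^\perp$ for a large fixed $K$. By Lemma 4, $D^2\mathcal L$ remains coercive on $\mathcal Y^\perp$ throughout a fixed ball about $Y_0$, for all small $\varepsilon$.

Shifts in $t$ and phase rotations of $\psi$ act isometrically on $\mathcal Y$ and preserve $\mathcal L$. Let $D(Y)$ be the distance from $Y$ to the orbit of $Y_\varepsilon$. If $D(Y)$ and $\varepsilon$ are small, the implicit function theorem gives a shift and a phase that move $Y$ into $\mathcal Y^\perp$ and into that ball. Indeed, the Jacobian of the two constraints at $B=R$ is $\operatorname{diag}(\|R'\|^2,\|R\|^2)$. Taylor's formula now yields

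$$cD(Y)^2\le\mathcal L(Y)-\mathcal L(Y_\varepsilon)\le CD(Y)^2 .$$

Initially $D\le C\delta$. Conservation of $\mathcal L$ and continuity in $z$ keep $D\le C\delta$ on the whole interval of existence. The solution is then global by Sec. II, and Lemma 2 converts the bound on $D$ into the stated one. ∎

We turn to collisions. The next proof combines dimension reduction, as for a fixed trap [18], with averaging over fast sound waves, as for the Zakharov equations [19].

**Theorem 3 (integrable limit).** *Let $|v|<1$, and let $B_*$ solve (12) with data $B_0\in H^1(\mathbb R)$. Suppose that symmetric initial data satisfy*

$$\|u(0)-V\|_{H^1}+\|\psi(0)-\varepsilon gB_0(\varepsilon t)\|_{H^1}=O(\varepsilon^{3/2}).$$

*(a) For small $\varepsilon$ the solution is global, and $d(u,V)+\|h\|_{H^1}\le C\varepsilon^{3/2}$ for all $z$.*

*(b) For each fixed $s_0$, we have $e^{i\mu z}B\to B_*(\cdot,\varepsilon^2z)$ in $L^2(\mathbb R)$ as $\varepsilon\to0$, uniformly for $|z|\le s_0/\varepsilon^2$.*

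*(c) Let $u_*=V[1-\varepsilon^2\Gamma|B_*(\varepsilon t,\varepsilon^2z)|^2]$. If the data are within $o(\varepsilon^{3/2})$ of $(u_*(0),\varepsilon gB_0(\varepsilon t))$ in $H^1$, then the convergence in (b) holds in $H^1(\mathbb R)$. Moreover, $d(u,u_*)+\|h\|_{H^1}=o(\varepsilon^{3/2})$ uniformly on the same range.*

*Proof.* (a) Initially $Y$ is bounded. Conservation of $P$ bounds $\|B\|$, so the 1D Gagliardo–Nirenberg inequality gives $I(B)\ge\frac14\|B'\|^2-C$. By (10) and Lemma 3,

$$c\|Y\|^2\le C+\varepsilon^{2/3}\,\Pi(\|Y\|),$$

with a polynomial $\Pi$ independent of $\varepsilon$. By continuity in $z$, $\|Y\|$ stays bounded uniformly in $z$ and in small $\varepsilon$. This proves (a).

(b) Put $B_\varepsilon(T,s)=e^{i\mu z}B$ and $\beta(x,y,T,s)=\varepsilon^{-1/2}\tilde\alpha$, where $\tilde\alpha$ is the first component of $\tilde Z$. Both $f\nabla_\perp\beta$ and $f\beta$ are bounded in $L^2(dx\,dy\,dT)$. Project the second of Eqs. (1) onto $g$ and use (11). This gives

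$$
i\partial_sB_\varepsilon+\tfrac12\partial_T^2B_\varepsilon+\gamma|B_\varepsilon|^2B_\varepsilon=n_\varepsilon B_\varepsilon+E_\varepsilon,\qquad n_\varepsilon=2\int_\perp f^2g^2\beta . \tag{14}
$$

The term $n_\varepsilon$ is bounded in $L^2(dT)$. The error satisfies $\|E_\varepsilon\|_{L^1(dT)}\le C\varepsilon^{3/4}$, because before scaling it has $L^1(dt)$ norm at most $C\varepsilon^{9/4}\|A\|+C\varepsilon^{3/2}\|h\|$.

We claim that $n_\varepsilon\to0$ weakly. Take test functions $\varphi_1(r)$, supported in $r>0$, and $\varphi_2(T,s)$, and put $\varphi=\varphi_1\varphi_2$. Multiply the real part of (4) by $f^2\varphi$ and integrate over $\mathbb R^3$ and $s$. The angular term drops out, and

$$
\int ds\int f^2\left[\tfrac12\nabla_\perp\alpha\cdot\nabla_\perp\varphi+2f^2\alpha\varphi+g^2|A|^2\varphi\right]=O(\varepsilon^{5/3}).
$$

The omitted terms are bounded as follows:

- The derivatives of $b$ contribute $\|fb\|_6\|\varphi_z-v\varphi_t\|_{6/5}=O(\varepsilon^{5/3})$.
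- The $t$ derivatives of $a$ contribute $\|fa_t\|\|\varphi_t\|=O(\varepsilon^2)$.
- The remainders in Lemma 2 and (11) contribute $O(\varepsilon^{9/4})\|\varphi\|_{H^1}=O(\varepsilon^{7/4})$.
- The product with $a$ contributes $\|f^2\eta+|\psi|^2\|\,\|fa\|_6\|\varphi\|_3=O(\varepsilon^{8/3})$.

Insert $\alpha=-\Gamma|A|^2+\varepsilon^2\beta$. The terms in $|A|^2$ cancel, which leaves

$$
\iint\varphi_2\int_\perp f^2\left[\tfrac12\nabla_\perp\beta\cdot\nabla_\perp\varphi_1+2f^2\beta\varphi_1\right]dT\,ds=O(\varepsilon^{2/3}).
$$

By density and the uniform bound on $\beta$, the left side still tends to zero for $\varphi_1=\Gamma$. The inner integral is then $n_\varepsilon/2$, which proves the claim.

Now $B_\varepsilon$ is bounded in $H^1$, and $\partial_sB_\varepsilon$ is bounded in $H^{-1}$ by (14). A subsequence therefore converges in $C([-s_0,s_0];L^2_{\rm loc})$. The limit is bounded in $H^1$ and solves (12) with data $B_0$. It equals $B_*$, by Gronwall's inequality in $L^2$ and the embedding $H^1(\mathbb R)\subset L^\infty$. So the whole family converges. Conservation of power gives $\|B_\varepsilon\|\to\|B_0\|=\|B_*\|$ uniformly in $s$, which upgrades the convergence to $L^2(\mathbb R)$.

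(c) In this case $Y(0)\to(B_0,0,0)$. By (10) and conservation of $F$, $P$ and $I(B_*)$,

$$I(B_\varepsilon)+Q_v(\tilde Z)+q(\tilde h)=I(B_*)+o(1).$$

By (b), $B_\varepsilon\to B_*$ strongly in $L^4$ and weakly in $H^1$. Hence

$$\tfrac12\|B_\varepsilon'-B_*'\|^2+Q_v(\tilde Z)+q(\tilde h)\to0,$$

uniformly in $s$. Lemmas 2 and 3 finish the proof. ∎

For example, let $B_*$ be the two-soliton solution of (12) with inverse widths $\ell_1,\ell_2$ and velocities $v_1\ne v_2$ [20]. Choose $s_0$ large, and then $\varepsilon$ small. Theorem 3 describes two pulses with velocities $v+\varepsilon v_j$, whose leading profiles are those of Theorem 1. To leading order they leave the collision with unchanged powers and velocities, and the $j$th pulse is displaced by

$$
|\Delta t_j|=\frac1{\varepsilon\ell_j}\ln\frac{(\ell_1+\ell_2)^2+(v_1-v_2)^2}{(\ell_1-\ell_2)^2+(v_1-v_2)^2}.
$$

By (c), the energy given to sound and to higher transverse modes is $o(\varepsilon^3)$, whereas the binding energy is of order $\varepsilon^3$. Head-on collisions correspond to $v=0$ and $v_1=-v_2$.

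Finally, we examine the restrictions on the velocity and the symmetry.

**Theorem 4.** *(a) Let $|v|>1$. Every smooth axisymmetric solution $(U,e^{-i\omega z}\Psi)$ of (1) with $\Psi\in H^1$, $d(U,V)<\infty$ and $\frac12\le|U/V|\le2$ satisfies*

$$\int|U|^2|\Psi|^2\le C|v|\,d(U,V)^2, \tag{15}$$

*with an absolute constant $C$. In particular, for small $\varepsilon$ no axisymmetric supersonic solution obeys (13).*

*(b) For $0<|v|<1$, the solitons of Theorem 1 are not local minimizers of the Hamiltonian at fixed $P$ among all $H^1$ perturbations.*

*Proof.* (a) We adapt Gravejat's idea [12] of testing the equation on the sonic cone. The function $w=U/V$ is smooth. Write $w=|w|e^{i\Theta}$ and $\nu=\eta/2$. By (7), $f\nu$ and $f\nabla\Theta$ have $L^2$ norms at most $Cd(U,V)$. Multiplying (4) by $\bar w$ gives

$$
(\mathcal K-\tfrac12\partial_t^2)\Theta+v\nu_t=\frac{\nabla\cdot(f^2\eta\nabla\Theta)}{2f^2},\qquad
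(\mathcal M-\tfrac12\partial_t^2)\nu-v\Theta_t=-G, \tag{16}
$$

where

$$G=\tfrac12|\nabla w|^2+f^2\eta^2+|w|^2|\Psi|^2-v\eta\Theta_t .$$

Both $f^2G$ and $f^2\eta\nabla\Theta$ are integrable.

Take the Fourier transform in $t$, defining $\hat\Theta=\widehat{\Theta_t}/(i\tau)$. The function

$$\mathcal N(\tau)=\int_\perp f^2\left(|\hat\Theta_r|^2+\tau^2|\hat\Theta|^2+|\hat\nu|^2\right)$$

is integrable. We can therefore let $\tau\downarrow0$ along a sequence on which the transformed equations hold and $\tau\mathcal N(\tau)\to0$.

Since $|v|>1$, for small $\tau$ there is $k>0$ such that $\Xi=k^2+\tau^2$ satisfies $\Xi(4+\Xi)=4v^2\tau^2$. Moreover $k=O(\tau)$. Put

$$J(r)=J_0(kr),\qquad c_\tau=\frac{i(2+\Xi/2)}{v\tau},$$

where $J_0$ is the Bessel function. Multiply the two equations (16) by $f^2c_\tau J$ and $f^2(1+p)J$, respectively, add them, and integrate over the plane. A cutoff at a large radius justifies integration by parts, because $J$ and $J'$ decay as $r^{-1/2}$. Using $\mathcal M(1+p)=2$, the left side becomes

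$$
\int_\perp f^2\hat\nu\left\{\tfrac12\Xi pJ-\left[\frac{(1+p)p}r+p'\right]J'\right\}-\int_\perp f^2p\,\hat\Theta\left(\frac{c_\tau J'}r+iv\tau J\right).
$$

We have $|J|\le1$ and $|J'|\le\min(k,k^2r/2)$. So the first integral is $O(\tau\mathcal N^{1/2})$. By (8) with $\kappa=\tau$, the second is at most

$$C\tau\left(\int_\perp f^2|\hat\Theta|^2/r\right)^{1/2}\left(\int_\perp rp^2\right)^{1/2}\le C(\tau\mathcal N)^{1/2}.$$

Both tend to zero. The right side is

$$
\int_\perp f^2\left[-(1+p)J\hat G-\tfrac12c_\tau J'\,\widehat{\eta\Theta_r}+\tfrac12ic_\tau\tau J\,\widehat{\eta\Theta_t}\right].
$$

Here $c_\tau J'$ is bounded and tends to zero pointwise, while $ic_\tau\tau\to-2/v$. Dominated convergence gives the exact identity

$$
\int f^2(1+p)\left[\tfrac12|\nabla w|^2+f^2\eta^2+|w|^2|\Psi|^2\right]=\int f^2\left[v(1+p)-\frac1v\right]\eta\,\Theta_t .
$$

The Cauchy–Schwarz inequality yields (15). Under (13), the left side of (15) is at least $c\varepsilon$ and the right side is $O(\varepsilon^3)$, which is impossible for small $\varepsilon$.

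(b) With $\Psi$ fixed, the quadratic term of the Hamiltonian in $\xi=u-U$ is

$$
\int\left[\tfrac12|\nabla\xi|^2-v\operatorname{Im}(\bar\xi\xi_t)+(|U|^2+|\Psi|^2-1)|\xi|^2+2(\operatorname{Re}\bar U\xi)^2\right].
$$

If a test function $\xi$ is translated to $t=\infty$, this tends to the same form with $(V,0)$ in place of $(U,\Psi)$. It suffices to make that form negative. Take a helical bending of the core,

$$\xi=[1-\chi(r/\ell)]\,(X_1\partial_xV+X_2\partial_yV),\qquad X_1+iX_2=\varphi(t/\ell)\,e^{i\operatorname{sgn}(v)t/\ell},$$

with a real test function $\varphi\neq0$ and large $\ell$.

The functions $\partial_xV$ and $\partial_yV$ are zero modes of the transverse linearization. The transverse terms therefore come only from the cutoff and are $O(\ell^{-1})$. The term $\frac12\|\xi_t\|^2$ is $O(\ell^{-1}\ln\ell)$. Since $\int_\perp\operatorname{Im}(\partial_x\bar V\,\partial_yV)=\pi$, the drift term tends to $-\pi|v|\|\varphi\|^2<0$. ∎

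## IV. Summary and Discussion

We have proved that the 3D vortex-soliton of Ref. [4] can move without deformation at every subsonic velocity relative to the vortex beam. It is orbitally stable under symmetric perturbations, and its slow collisions are elastic to leading order. The sound velocity is a sharp limit for this family.

For a background density $p_1$, the scaling $\phi_j\to\lambda\phi_j(\lambda x,\lambda y,\lambda t,\lambda^2z)$ with $\lambda=\sqrt{p_1}$ changes the velocity range to $|v|<\sqrt{p_1}$. The small parameter is then $P\sqrt{p_1}$, so any prescribed power can be carried by a suitably weak vortex beam. The same equations describe an equal-mass binary condensate, where the velocity limit and the collision shift could be tested.

Several questions remain open. Our bound on $\varepsilon$ is not explicit, so we do not claim that it covers the powers $5$ and $10$ simulated in Ref. [4]. The collision shown there, at velocity about $2.5$, is supersonic and lies outside Theorem 3. We have not treated the 2D soliton or the sonic case $|v|=1$. Theorem 4(b) shows that the energy argument cannot cover helical bending of the core around a moving soliton, but it does not decide whether such bending grows.
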